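\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{a4wide}

\newcommand{\paragr}[1]{\par\medskip\refstepcounter{subsection}%
  \noindent\textbf{\thesubsection. #1}\ }
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Mob}{\text{\upshape M\"ob}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\AAA}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\Oc}{\mathcal O}
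\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\of}{\mathfrak o}
\newcommand{\nf}{\mathfrak n}
\newcommand{\ee}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\back}{\backslash}

\title{On the nilpotent integrals of Chaudouard and Laumon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
On donne une preuve courte de la formule de Chaudouard et Laumon pour
l'int\'egrale attach\'ee \`a une orbite nilpotente r\'eguli\`ere par blocs, ainsi
que de leurs th\'eor\`emes de convergence et d'approximation pour toutes les
orbites. Une involution sur les drapeaux fournit la convergence. Une somme
t\'elescopique sur les permutations circulaires ram\`ene ensuite le calcul au
th\'eor\`eme des r\'esidus en une variable.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
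\begin{abstract}
We give a short proof of the formula of Chaudouard and Laumon for the integral
attached to a nilpotent orbit that is regular by blocks, and of their convergence
and approximation theorems for all orbits. Convergence comes from an involution
on flags. A telescoping sum over cyclic rotations then reduces the computation to
the residue theorem in one variable.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragr{}
Throughout, $C$ is a smooth, projective, geometrically connected curve of genus
$g_C$ over $\mathbb F_q$, with function field $F$, and $D$ is a divisor on $C$ of
arbitrary degree $\ell$. A \emph{Hitchin bundle} is a vector bundle $E$ together
with a map $\theta:E\to E(D)$. When $\theta$ is nilpotent on the generic fibre
$E_F$, the sizes of its Jordan blocks form a partition of $\rk E$, called the
\emph{type} of $\theta$. We write $(r^d)$ for the partition with $d$ parts equal
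to $r$. The corresponding nilpotent orbit is said to be \emph{regular by blocks}.

Chaudouard \cite{C1} reduced the count of stable Hitchin bundles to the nilpotent
part of the trace formula for $\mathfrak{gl}(n)$. Chaudouard and Laumon \cite{CL}
split this part into one convergent integral for each nilpotent orbit, and
evaluated the integrals of the orbits that are regular by blocks. The count itself
has since been carried out, with a different truncation, by Schiffmann \cite{Sch},
Mozgovoy and Schiffmann \cite{MS}, and Mellit \cite{Me}. Over number fields,
convergence orbit by orbit was proved for reductive groups by Chaudouard \cite{C2}
and by Finis and Lapid \cite{FL}. The paper \cite{C2} also treats the orbits that
are regular by blocks, by means of $(G,M)$-families. Building on the convergence
theorem and on integrals of Eisenstein series, Chaudouard \cite{C3,C4} has recently
reached all the orbits of $GL(n)$ over a number field.

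Our purpose is to prove the three theorems of \cite[\S1.2]{CL} by short
arguments, starting only from classical facts about vector bundles on curves.

\paragr{The results.}\label{S:results} ---
Let $n\geq1$, $e\in\ZZ$ and $G=GL(n)$. Let $\Oc\subset\AAA$ be the rings of
integral adeles and of adeles of $F$. Let $G(\AAA)^e$ be the set of elements whose
determinant has degree $-e$; they define bundles of degree $e$. Let $\one_D$ be the
characteristic function of the adelic matrices whose entries have divisor
$\geq-D$. For a nilpotent orbit $\of\subset\mathfrak{gl}(n,F)$ and $T\in\RR^n$,
the kernel of \cite{CL} is
\begin{equation}\label{eq:adelic}
K_{D,T,\of}(g)=\sum_P(-1)^{\dim a_P^G}\sum_{\delta\in P(F)\back G(F)}
\hat\tau_P(H_P(\delta g)-T)\sum_X\int_{\nf_P(\AAA)}
\one_D\big((\delta g)^{-1}(X+U)\delta g\big)\,dU.
\end{equation}
Here $P=M_PN_P$ runs over the standard parabolic subgroups, and $X$ over the
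nilpotent elements of $\mathfrak m_P(F)$ whose induced orbit \cite{LS} is $\of$.
Arthur's notation $a_P^G,\hat\tau_P,H_P$ is translated into the language of bundles
in \S\ref{S:kernels}. The measures give volume $1$ to $G(\Oc)$ and to
$\nf_P(F)\back\nf_P(\AAA)$. Put
$$J_\of^{T,e}=\int_{G(F)\back G(\AAA)^e}K_{D,T,\of}(g)\,dg,\qquad
p_T(i)=T_1+\dots+T_i-\frac in(T_1+\dots+T_n).$$
Call $T$ \emph{dominant} if $T_1\geq\dots\geq T_n$. For such a $T$, a bundle of rank
$n$ and degree $e$ is \emph{$T$-semistable} if $\deg S-ie/n\leq p_T(i)$ for every
$i$ and every subbundle $S$ of rank $i$. The characteristic function of these
bundles is denoted by $F^G(\cdot,T)$. Set $m(T)=\min_i(T_i-T_{i+1})$ if $T$ is
dominant and $n\geq2$, and $m(T)=0$ otherwise.

\begin{theorem}[cf. Theorem \ref{thm:asymp} and Corollary \ref{cor:qp}]\label{thm:A}
Let $\of$ be any nilpotent orbit.
\begin{enumerate}
\item The integral $J_\of^{T,e}$ is absolutely convergent for every $T\in\RR^n$.
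\item It is a quasi-polynomial function of $T\in\ZZ^n$.
\item There is a constant $c$ such that, for every dominant $T$,
$$\int_{G(F)\back G(\AAA)^e}\Big|K_{D,T,\of}(g)-F^G(g,T)\sum_{X\in\of}
\one_D(g^{-1}Xg)\Big|\,dg\leq c\,(1+\|T\|)^{n-1}q^{-m(T)}.$$
\end{enumerate}
\end{theorem}

The last bound decays exponentially in $\|T\|$ on each cone
$m(T)\geq\varepsilon\|T\|$. Thus $J_\of^{T,e}$ is the quasi-polynomial part of the
mass of the Hitchin bundles $(E,\theta)$ of degree $e$ with $E$ $T$-semistable and
$\theta$ generically in $\of$.

Now let $n=rd$. Write $Z_C$ for the zeta function of $C$ and
$Z_C^*(x)=(1-qx)Z_C(x)$, and put
\begin{align*}
\varphi(x)&=x^{-d\ell}Z_C(q^{-1}x)Z_C(q^{-2}x)\cdots Z_C(q^{-d}x),\\
\rho&=Z_C^*(q^{-1})Z_C(q^{-2})\cdots Z_C(q^{-d}),\\
\kappa_r&=q^{\ell d^2r(r-1)/2+rd^2(g_C-1)}=q^{n(n-d)\ell/2+nd(g_C-1)}.
\end{align*}
The function $\varphi$ is denoted by $Z^d_{C,D}$ in \cite{CL}. The connected centre
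of the Levi subgroup of $SL(n,\CC)$ with $r$ blocks of size $d$ is the torus
$\TT=\{t\in(\CC^\times)^r\mid t_1\cdots t_r=1\}$, and the relevant fundamental
weights are $t\mapsto(t_1\cdots t_j)^d$. The function $\Psi_{C,D}^{d,e}$ of
\cite[\S7.1]{CL} is therefore the following rational function on $\TT$:
$$\Psi^e(t)=\frac1{n\cdot r!}\sum_{z^n=1}\ \sum_{\sigma\in\mathfrak S_r}z^{-de}
\prod_{j=1}^{r-1}\varphi\big((z^jt_{\sigma(1)}\cdots t_{\sigma(j)})^d\big).$$
Here is the main theorem.

\begin{theorem}[cf. Proposition \ref{prop:residue} and Section \ref{sec:final}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item For every $e\in\ZZ$, the function $\Psi^e$ is regular at $t=1$.
\item If $\of$ has type $(r^d)$ and $e$ is prime to $r$, then
$J_\of^{0,e}=\kappa_r\,\rho\,\Psi^e(1)$.
\end{enumerate}
\end{theorem}

The proof also yields a closed expression for $\Psi^e(1)$ (Corollary
\ref{cor:mobius}). It shows that this value is the same for all $e$ prime to $r$,
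which the remark closing \cite[\S3.10]{CL} leaves unverified for composite $r$. In
particular, the sign convention in the definition of $G(\AAA)^e$ does not matter.

\paragr{The method and its sources.} ---
We keep the plan of \cite{CL}: sort the $\theta$ of type $(r^d)$ by the degrees of
the kernels of their powers, integrate, and add up the results. Three steps become
much shorter.
\begin{itemize}
\item The theory of $(G,M)$-cofamilies of \cite[\S2]{CL}, and its application in
\cite[\S\S3.7--3.10]{CL}, are replaced by one contour integral and one telescoping
sum.
\item In the proof of convergence we cancel flags in pairs, by adding or removing a
single subbundle. This avoids Siegel sets, Arthur's functions $\sigma_{P_1}^{P_2}$
and the induction over orbit closures of \cite[\S6]{CL}.
\item The interchange of sum and integral needs a second convergence theorem in
\cite[\S\S7.3, 7.5]{CL}. Here one estimate gives both, because it allows $\theta$ to
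be counted with any weight that is multiplicative under induction.
\end{itemize}

Several ideas are borrowed. Reading Arthur's truncation \cite{Ar} through
Harder--Narasimhan flags goes back to Lafforgue \cite{Laf}; see also \cite{C1}. The
idea that convergence comes from the scarcity of rational points on a hypersurface
is in \cite[\S\S5.3, 6.5]{CL}, and \cite{C2} uses minors to produce the equations.
Proposition \ref{prop:mass} is essentially the computation of \cite[\S3.6]{CL}. We
prove it by counting extensions, as in \cite{GHS}, \cite[\S3]{Sch} and
\cite[\S5]{MS}. Averaging a condition on partial sums over cyclic rotations is the
device of Dvoretzky and Motzkin \cite{DM} and of Spitzer \cite{Sp}. No result of
these papers is used in the proofs.

\paragr{Organization of the article.} ---
Section \ref{sec:cyclic} writes $\Psi^e(1)$ as a sum over sequences of integers.
Section \ref{sec:aux} lists the classical facts that we assume. Section
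\ref{sec:mass} computes the mass of the Hitchin bundles attached to one sequence.
Section \ref{sec:ind} shows that most extensions of two nilpotent maps lie in the
induced orbit. Theorem \ref{thm:A} is proved in Section \ref{sec:asymp} and Theorem
\ref{thm:B} in Section \ref{sec:final}.

\section{Combinatorics of cyclic sums}\label{sec:cyclic}

\paragr{Notation.} ---
The only pole of $\varphi$ in $0<|x|<q$ is a simple pole at $x=1$, with polar part
$\rho/(1-x)$, and $\rho>0$. Define $a(k)$ by the first of the two expansions
\begin{equation}\label{eq:laurent}
\varphi(x)=\sum_{k\in\ZZ}a(k)x^k\quad(0<|x|<1),\qquad
\varphi(x)=\sum_{k\in\ZZ}(a(k)-\rho)x^k\quad(1<|x|<q).
\end{equation}
The second follows, since $1/(1-x)$ equals $\sum_{k\geq0}x^k$ inside the unit circle
and $-\sum_{k<0}x^k$ outside it.

Let $\ZZ^r_e$ be the set of $\ee=(e_1,\dots,e_r)\in\ZZ^r$ with sum $e$. Indices are
read modulo $r$. The quantities
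$$k_j=e_j-e_{j+1},\qquad h_j=e_1+\dots+e_j-je/r$$
depend only on $j$ modulo $r$. With $[\,\cdot\,]$ denoting the indicator of a
condition, put
$$\Gamma(\ee)=\prod_{j=1}^{r-1}\big(a(k_j)-\rho\,[h_j>0]\big),\qquad
\Omega(\ee)=\prod_{j=1}^{r}a(k_j)-\prod_{j=1}^{r}\big(a(k_j)-\rho\big).$$

\paragr{A contour integral.} ---
We begin with the first assertion of Theorem \ref{thm:B}.

\begin{proposition}\label{prop:residue}
For every $e\in\ZZ$, the function $\Psi^e$ is regular at $t=1$, and
$$\Psi^e(1)=\frac1{r\rho}\sum_{\ee\in\ZZ^r_e}\Omega(\ee).$$
The series converges absolutely.
\end{proposition}

\begin{proof}
For $u\in\TT$ put $y_j=u_1\cdots u_j$, which depends only on $j$ modulo $r$. The
function
$$R(u)=\frac1{2\pi i}\Big(\oint_{|x|=q^{-1/2}}-\oint_{|x|=q^{1/2}}\Big)
\prod_{j=1}^r\varphi(xy_j)\,\frac{dx}x$$
is holomorphic on the open set where $q^{-1/2}<|y_j|<q^{1/2}$ for all $j$. If the
$y_j$ are distinct, the poles between the two circles are the simple poles
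$x=1/y_m$, so that
$$R(u)=\rho\sum_{m=1}^r\prod_{j\neq m}\varphi(y_j/y_m)
=\rho\sum_{m=1}^r\prod_{j=1}^{r-1}\varphi(u_{m+1}\cdots u_{m+j}).$$
In the definition of $\Psi^e$, the number $\zeta=z^d$ runs $d$ times through the
$r$-th roots of unity. Grouping the permutations by cyclic rotation, we obtain, for
generic $t$ near $1$,
$$\Psi^e(t)=\frac1{r^2\rho\cdot r!}\sum_{\zeta^r=1}\zeta^{-e}
\sum_{\sigma\in\mathfrak S_r}R\big(\zeta t_{\sigma(1)}^d,\dots,\zeta t_{\sigma(r)}^d\big).$$
The right side is holomorphic near $t=1$. Hence $\Psi^e$ is regular there, and
\begin{equation}\label{eq:Psi1}
\Psi^e(1)=\frac1{r^2\rho}\sum_{\zeta^r=1}\zeta^{-e}R(\zeta,\dots,\zeta).
\end{equation}
Inserting \eqref{eq:laurent} in the two integrals gives the absolutely convergent
series
$$R(\zeta,\dots,\zeta)=\sum_{k_1+\dots+k_r=0}\zeta^{\sum_jjk_j}
\Big(\prod_{j=1}^ra(k_j)-\prod_{j=1}^r(a(k_j)-\rho)\Big).$$
The sum over $\zeta$ keeps, with a factor $r$, the terms with
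$\sum_jjk_j\equiv e\pmod r$. For $\ee\in\ZZ^r_e$ we have
$\sum_{j=1}^rj(e_j-e_{j+1})=e-re_1$. So $\ee\mapsto(e_j-e_{j+1})_j$ is a bijection
from $\ZZ^r_e$ onto the set of terms that are kept.
\end{proof}

\begin{corollary}\label{cor:mobius}
If $e$ is prime to $r$, then, with $\Mob$ denoting the M\"obius function,
$$\rho\,\Psi^e(1)=-\frac1{r^2}\sum_{m\mid r}m\,\Mob(m)\,
\Res_{x=1}\ \prod_{\eta^m=1}\varphi(\eta x)^{r/m}\,\frac{dx}x.$$
\end{corollary}

\begin{proof}
If $\zeta$ has order $m$, the form integrated in $R(\zeta,\dots,\zeta)$ is the one
displayed. It is invariant under $x\mapsto\zeta x$, so its $m$ residues on the unit
circle are equal. The sum of $\zeta^{-e}$ over the $\zeta$ of order $m$ is
$\Mob(m)$. Now apply \eqref{eq:Psi1}.
\end{proof}

\paragr{A telescoping sum.} ---
The coprimality hypothesis of Theorem \ref{thm:B} enters only through the next
statement.

\begin{proposition}\label{prop:cycle}
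Suppose that $e$ is prime to $r$ and that $\sum_{\ee\in\ZZ^r_e}|\Gamma(\ee)|<\infty$.
Then $\sum_{\ee\in\ZZ^r_e}\Gamma(\ee)=\Psi^e(1)$.
\end{proposition}

The absolute convergence will be established in Section \ref{sec:final}.

\begin{proof}
For the rotated sequence $\ee^{(m)}=(e_{m+1},\dots,e_{m+r})$ we have
$$\Gamma(\ee^{(m)})=\prod_{j\neq m}\big(a(k_j)-\rho\,[h_j>h_m]\big).$$
Since $h_j\equiv-je/r\pmod\ZZ$, the numbers $h_1,\dots,h_r$ are distinct. Let
$x_1,\dots,x_r$ be the numbers $a(k_j)$, listed in order of increasing $h_j$. Then
$$\rho\sum_{m=1}^r\Gamma(\ee^{(m)})
=\sum_{i=1}^r\Big(\prod_{j<i}x_j\Big)\big(x_i-(x_i-\rho)\big)\prod_{j>i}(x_j-\rho)
=\prod_{j=1}^rx_j-\prod_{j=1}^r(x_j-\rho)=\Omega(\ee).$$
Each rotation permutes $\ZZ^r_e$. Summing over $\ee$ gives
$r\rho\sum\Gamma(\ee)=\sum\Omega(\ee)$, and Proposition \ref{prop:residue} concludes
the proof.
\end{proof}

\section{Some reminders on vector bundles}\label{sec:aux}

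\paragr{Classical facts.}\label{S:classical} ---
We write $\int_Ef(E)=\sum_Ef(E)/|\Aut E|$, where the sum is over isomorphism classes
of bundles. The constants implied by $\ll$ and $O(1)$ depend only on $C$, $D$ and
$n$. The slope of $A$ is $\mu(A)$, and its extreme Harder--Narasimhan (HN) slopes are
$\mu_{\min}(A)$ and $\mu_{\max}(A)$. The Riemann--Roch formula reads
$$\chi(B,A):=\dim\Hom(B,A)-\dim\Ext^1(B,A)=\rk A\,\rk B\,\big(1-g_C+\mu(A)-\mu(B)\big).$$
We also use the following facts.
\begin{enumerate}
\item[(a)] Every bundle has a unique HN filtration \cite{HN}, and only finitely many
subbundles of degree above a given bound. There is a line bundle of degree $1$.
\item[(b)] If $\mu_{\min}(A)>\mu_{\max}(B)$, then $\Hom(A,B)=0$. Hence, by Serre
duality, $\Ext^1(B,A)=0$ if $\mu_{\min}(A)>\mu_{\max}(B)+2g_C-2$.
\item[(c)] (Siegel's formula \cite{HN,DR}.) For every $d\geq1$, the bundles of rank
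$d$ and any fixed degree have mass
$\int_E1=q^{d^2(g_C-1)}Z_C^*(q^{-1})Z_C(q^{-2})\cdots Z_C(q^{-d})$.
\item[(d)] Let $c(m)$ be the number of subsheaves of a bundle of rank $d$ whose
quotient is torsion of degree $m$. Then
$\sum_mc(m)x^m=Z_C(x)Z_C(qx)\cdots Z_C(q^{d-1}x)$.
\item[(e)] (The Schwartz--Zippel lemma \cite{Sz}.) If $\Sigma$ is a finite nonempty
subset of a field, a nonzero polynomial $f$ in $N$ variables vanishes on at most a
proportion $\deg(f)/|\Sigma|$ of $\Sigma^N$.
\end{enumerate}
Formula (c) is also taken as known in \cite{CL}. Formula (d) is checked place by
place: over a residue field with $q_v$ elements, there are $q_v^{\sum(i-1)m_i}$
Hermite normal forms whose diagonal entries have valuations $m_1,\dots,m_d$.
Comparing (d) with the definition of $\varphi$, we find
\begin{equation}\label{eq:ac}
a(k)=q^{-d(k+d\ell)}\,c(k+d\ell).
\end{equation}

\paragr{Flags.} ---
A \emph{flag} $\Fc$ of $E$ is a chain, possibly empty, of nonzero proper subbundles,
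called its \emph{steps}. Its graded pieces $E_1,\dots,E_s$, where $s=|\Fc|+1$, are
numbered starting from the subbundle $E_1\subset E$. Put
$$\Delta(\Fc)=q^{\sum_{i<j}\chi(E_j,E_i(D))}.$$
If $\Gc\supset\Fc$ induces the flag $\Gc_i$ on $E_i$, the additivity of $\chi$ gives
\begin{equation}\label{eq:mult}
\Delta(\Gc)=\Delta(\Fc)\,\Delta(\Gc_1)\cdots\Delta(\Gc_s).
\end{equation}

The extensions $0\to A\to E_\xi\to B\to0$ are classified by $\xi\in\Ext^1(B,A)$, and
each has automorphism group $\Hom(B,A)$. Therefore, for any nonnegative or summable
function $f$ of a bundle with a subbundle,
\begin{equation}\label{eq:ext}
\int_E\sum_{S\subset E}f(S\subset E)=\int_A\int_B\frac1{|\Hom(B,A)|}
\sum_{\xi\in\Ext^1(B,A)}f(A\subset E_\xi).
\end{equation}
Let $f_i$ be a nonnegative or absolutely integrable function on bundles of rank
$n_i$, for $1\leq i\leq s$. Since $\chi(B,A(D))-\chi(B,A)=\ell\rk A\rk B$, repeated
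use of \eqref{eq:ext} gives
\begin{equation}\label{eq:int}
\int_E\sum_\Fc\Delta(\Fc)\,f_1(E_1)\cdots f_s(E_s)
=q^{\ell\sum_{i<j}n_in_j}\Big(\int f_1\Big)\cdots\Big(\int f_s\Big),
\end{equation}
where $\Fc$ runs over the flags with $\rk E_i=n_i$.

\begin{lemma}\label{lem:hom}
If $E$ has rank at most $n$ and HN flag $\Gc$, then $|\Hom(E,E(D))|\ll\Delta(\Gc)$.
\end{lemma}

\begin{proof}
Let $E_i$ be the graded pieces of $\Gc$. Then
$|\Hom(E,E(D))|\leq\prod_{i,j}|\Hom(E_j,E_i(D))|$. Fix an effective divisor $D'$ of
degree $>2g_C+|\ell|$ and apply (b). If $i<j$, then $\Ext^1(E_j,E_i(D+D'))=0$, so
$$\dim\Hom(E_j,E_i(D))\leq\chi(E_j,E_i(D+D'))=\chi(E_j,E_i(D))+O(1).$$
If $i\geq j$, then $\Hom(E_j,E_i(D-D'))=0$, so $\dim\Hom(E_j,E_i(D))\leq n^2\deg D'$.
\end{proof}

\section{A computation of masses}\label{sec:mass}

\paragr{Degree sequences.} ---
Fix $d\geq1$. If $\theta$ has type $(r^d)$, the bundles
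$\ker\theta^j/\ker\theta^{j-1}$, for $1\leq j\leq r$, have rank $d$. Their degrees
form the \emph{degree sequence} $\ee=(e_1,\dots,e_r)$ of $\theta$. Let $N_\ee(E)$ be
the number of $\theta:E\to E(D)$ of type $(r^d)$ with degree sequence $\ee$.

\begin{proposition}\label{prop:mass}
For every $r\geq1$ and $\ee\in\ZZ^r$,
$$\int_EN_\ee(E)=\kappa_r\,\rho\prod_{j=1}^{r-1}a(e_j-e_{j+1}).$$
\end{proposition}

\begin{proof}
For $r=1$ this is Siegel's formula. Let $r\geq2$ and $k=e_{r-1}-e_r$. Given $\theta$
with degree sequence $\ee$, put $A=\ker\theta^{r-1}$, $B=E/A$ and
$\theta'=\theta|_A$. Then $\theta'$ has type $((r-1)^d)$ and degree sequence
$(e_1,\dots,e_{r-1})$. With $A'=\ker(\theta')^{r-2}$ and $V=A/A'$, we have a
commutative diagram
$$\begin{CD}
0@>>>A@>>>E@>>>B@>>>0\\
@. @VV{\theta'}V @VV{\theta}V @VV{\psi}V @.\\
0@>>>A'(D)@>>>A(D)@>>>V(D)@>>>0
\end{CD}$$
in which $\psi$ is injective. Conversely, start from such a pair $(A,\theta')$, a
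bundle $B$ of rank $d$ and degree $e_r$, and an injection $\psi$. Any $(E,\theta)$
completing the diagram satisfies $\theta^r=0$ and $\ker\theta^{r-1}=A$, so it has
type $(r^d)$ and degree sequence $\ee$.

Fix $(A,\theta',B,\psi)$. Let $\xi$ and $\eta$ be the classes of the upper and lower
rows. A map $\theta$ exists if and only if $\theta'_*\xi=\psi^*\eta$ in
$\Ext^1(B,A'(D))$, and there are then $|\Hom(B,A'(D))|$ of them. The map
$\theta':A\to A'(D)$ has torsion cokernel, so $\theta'_*$ is surjective on
$\Ext^1(B,\cdot)$. Hence the number of pairs $(\xi,\theta)$, divided by
$|\Hom(B,A)|$, is
$$q^{\chi(B,A'(D))-\chi(B,A)}=q^{(r-2)d^2\ell-\chi(B,V)}
=\frac{\kappa_r}{\kappa_{r-1}}\,q^{-d(k+d\ell)}.$$
The integral over $B$ of the number of injections $\psi$ is the number of their
possible images in $V(D)$, namely $c(k+d\ell)$. By \eqref{eq:ext} and \eqref{eq:ac},
$$\int_EN_\ee(E)=\frac{\kappa_r}{\kappa_{r-1}}\,a(k)\int_AN_{(e_1,\dots,e_{r-1})}(A),$$
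and the result follows by induction.
\end{proof}

\section{Induced orbits}\label{sec:ind}

\paragr{The generic type of an extension.} ---
Partitions are written in decreasing order and added term by term.

\begin{lemma}\label{lem:ind}
Consider a flag in an $F$-vector space of dimension at most $n$, and nilpotent
endomorphisms $X_1,\dots,X_s$ of its graded pieces. Let $\lambda$ be the sum of their
types. Let $\mathcal X$ be the affine space of the endomorphisms that preserve the
flag and induce the $X_i$. There is a nonzero polynomial $f$ on $\mathcal X$, of degree
at most $n^3$, such that every $X\in\mathcal X$ with $f(X)\neq0$ has type $\lambda$.
\end{lemma}

In particular, the orbit induced from $(X_1,\dots,X_s)$ has type $\lambda$, as is
well known.

\begin{proof}
Let $X\in\mathcal X$ have type $\nu$, and view the space as a module over the
polynomial ring, acting through $X$. The largest dimension of a submodule with $m$
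generators is $\nu_1+\dots+\nu_m$. Over a principal ring, the graded pieces of such a
submodule also have $m$ generators. So
$\nu_1+\dots+\nu_m\leq\lambda_1+\dots+\lambda_m$.

For each $m$, join end to end the $m$-th longest Jordan chains of $X_s,\dots,X_1$.
This gives an element $X_0\in\mathcal X$ of type $\lambda$. Since
$\rk X^j=\max_{m\geq0}(\nu_1+\dots+\nu_m-jm)$, we have $\rk X^j\leq\rk X_0^j$ for all
$X\in\mathcal X$. For $1\leq j<n$, choose a minor of $X^j$ of size $\rk X_0^j$ that
does not vanish at $X_0$. Let $f$ be the product of these minors. If $f(X)\neq0$, then
$\rk X^j=\rk X_0^j$ for all $j$, so $X$ has type $\lambda$.
\end{proof}

\paragr{Few global maps are special.} ---
The following bound is the source of all the decay in Section \ref{sec:asymp}.

\begin{lemma}\label{lem:zeros}
Let $A,B$ be nonzero bundles and $\gamma=\mu_{\min}(A)-\mu_{\max}(B)$. Let $f$ be a
nonzero polynomial of degree at most $n^3$ on $\Hom_F(B_F,A_F)$. The proportion of the
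$u\in\Hom(B,A(D))$ with $f(u)=0$ is $\ll q^{-\gamma}$.
\end{lemma}

\begin{proof}
Fix once and for all a closed point $x\in C$. Let $m$ be the largest integer with
$(m+1)\deg x<\gamma+\ell-2g_C+2$. By (b), $\Ext^1(B,A(D-(m+1)x))=0$. So the global
sections of $\mathcal Hom(B,A(D-mx))$ map onto its fibre at $x$, and we can choose
among them an $F$-basis $u_1,\dots,u_N$ of $\Hom_F(B_F,A_F)$.

By Riemann--Roch, the set $\Sigma=H^0(C,\Oc_C(mx))\subset F$ has $\gg q^\gamma$
elements. The sum $\Sigma u_1+\dots+\Sigma u_N$ is a subgroup of $\Hom(B,A(D))$. On
the coset of each $u$, apply (e) to the nonzero polynomial
$(z_i)\mapsto f(u+\sum z_iu_i)$.
\end{proof}

\paragr{Weights.}\label{S:weights} ---
The next definition lets us treat types and degree sequences together.

\begin{definition}
A \emph{weight} is a function $w$ from the isomorphism classes of nonzero nilpotent
Hitchin bundles to the closed unit ball of a Banach algebra, with the following
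property. If $S$ is a nonzero proper $\theta$-stable subbundle of $E$, and the type of
$\theta$ is the sum of the types of the maps $\theta'$ and $\theta''$ induced on $S$
and $E/S$, then
$$w(E,\theta)=w(S,\theta')\,w(E/S,\theta'').$$
\end{definition}

We need two examples. Each takes values in the convolution algebra $L^1(\Lambda)$ of
a monoid $\Lambda$, with its natural basis
$(\langle\lambda\rangle)_{\lambda\in\Lambda}$.

For the \emph{type weight}, $\Lambda$ is the monoid of partitions, and
$w(E,\theta)=\langle\lambda\rangle$ when $\theta$ has type $\lambda$.

For the \emph{degree weight}, $d$ is fixed and $\Lambda$ is the monoid of finite
sequences of integers under concatenation. We put $w(E,\theta)=\langle\ee\rangle$ if
$\theta$ has type $(r^d)$ for some $r$ and degree sequence $\ee$, and $w(E,\theta)=0$
otherwise. To see that this is a weight, note that decreasing sequences with a
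constant sum are constant. Therefore
\begin{equation}\label{eq:rect}
\text{a sum of partitions has the form $(r^d)$ if and only if each summand has the
form $(r_i^d)$.}
\end{equation}
So both sides of the required identity vanish unless $\theta'$, $\theta''$ and
$\theta$ have types $(r_1^d)$, $(r_2^d)$ and $((r_1+r_2)^d)$. In that case
$S\subset\ker\theta^{r_1}$, and equality holds because the ranks agree. The degree
sequence of $\theta$ is then that of $\theta'$ followed by that of $\theta''$.

\section{Asymptotics of the truncated kernels}\label{sec:asymp}

\paragr{The kernel attached to a weight.}\label{S:kernels} ---
Fix a weight $w$. For a flag $\Fc$ with graded pieces $E_1,\dots,E_s$, put
$$K_\Fc=\Delta(\Fc)\,N(E_1)\cdots N(E_s),\qquad\text{where}\quad
N(E)=\sum_{\theta:E\to E(D)\text{ nilpotent}}w(E,\theta).$$
Let $T\in\RR^n$, and let $E$ have rank $n$ and degree $e$. A subbundle $S$ of rank $i$
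is \emph{high} if $\deg S-ie/n>p_T(i)$. A flag is high if all its steps are. By (a),
there are finitely many high flags, and we set
\begin{equation}\label{eq:KT}
K^T(E)=\sum_{\Fc\text{ high}}(-1)^{|\Fc|}K_\Fc.
\end{equation}

Let us compare this with \eqref{eq:adelic}. Weil's dictionary attaches to
$g\in G(\AAA)^e$ the bundle $E$ with generic fibre $F^n$ and adelic lattice $g\Oc^n$,
and it turns the integral over $G(F)\back G(\AAA)^e$ into $\int_E$. The pairs
$(P,\delta)$ correspond to the flags $\Fc$ of $E$. We have $\dim a_P^G=|\Fc|$, the
vector $H_P(\delta g)$ lists the degrees of the $E_i$, and
$\hat\tau_P(H_P(\delta g)-T)=[\Fc\text{ is high}]$. By the Iwasawa decomposition, the
integral over $U$ vanishes unless $X\in\prod_i\Hom(E_i,E_i(D))$. In that case it is
the volume of the adelic lattice of $\bigoplus_{i<j}\mathcal Hom(E_j,E_i(D))$, which is
$|H^0|/|H^1|=\Delta(\Fc)$. In view of Lemma \ref{lem:ind}, if $w$ is the type weight and
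$\of$ has type $\lambda$, then
\begin{equation}\label{eq:dict}
K_{D,T,\of}(g)\text{ is the coefficient of $\langle\lambda\rangle$ in }K^T(E).
\end{equation}

\paragr{Statement of the estimate.} ---
Put $\epsilon^T(E)=1$ if no step of the HN flag of $E$ is high, and $\epsilon^T(E)=0$
otherwise. Every subbundle lies on or below the HN polygon, and $p_T$ is concave when
$T$ is dominant. So for dominant $T$ we have $\epsilon^T=F^G(\cdot,T)$.

\begin{theorem}\label{thm:asymp}
For every weight and every $T\in\RR^n$, the functions $\|K^T\|$ and
$\|\epsilon^TN\|$ are integrable over the bundles of rank $n$ and degree $e$, and
$$\int_E\big\|K^T(E)-\epsilon^T(E)N(E)\big\|\ll(1+\|T\|)^{n-1}q^{-m(T)}.$$
\end{theorem}

A function on $\ZZ^n$ is \emph{quasi-polynomial} if it is polynomial on each coset of
a subgroup of finite index. Equivalently, it is a finite sum of polynomials multiplied
by characters of finite order.

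\begin{corollary}\label{cor:qp}
For the type weight and fixed $e$, the integral $\int_EK^T(E)$ is a quasi-polynomial
function of $T\in\ZZ^n$.
\end{corollary}

By \eqref{eq:dict}, these two statements imply Theorem \ref{thm:A}. They are proved in
\S\ref{S:proof} and \S\ref{S:qp}.

\paragr{Adding one step to a flag.} ---
Let $\Gc$ be a flag with graded pieces $E_1,\dots,E_s$. The \emph{drop} of $\Gc$ at its
$i$-th step is $\mu(E_i)-\mu(E_{i+1})$. The \emph{refinement} of a flag $\Fc$ is
obtained by inserting the HN flag of each of its graded pieces. By the uniqueness of HN
filtrations, a flag $\Gc$ with semistable graded pieces is the refinement of $\Fc$ if
and only if
\begin{equation}\label{eq:refine}
\{\text{steps of $\Gc$ with drop}\leq0\}\subset\Fc\subset\Gc.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\Fc$ be a flag in a bundle of rank at most $n$, and let $\Gc$ be its refinement.
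Then $\|K_\Fc\|\ll\Delta(\Gc)$. If $S\in\Gc\setminus\Fc$ and the drop of $\Gc$ at $S$
is $\gamma$, then
$$\|K_\Fc-K_{\Fc\cup\{S\}}\|\ll q^{-\gamma}\Delta(\Gc).$$
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:hom} and \eqref{eq:mult}. It implies the
second when $\gamma\leq2g_C+|\ell|$, since $\Fc\cup\{S\}$ also has refinement $\Gc$.
Suppose that $\gamma>2g_C+|\ell|$. Adding $S$ affects only one graded piece of $\Fc$.
By \eqref{eq:mult} and the first bound for the other pieces, we may assume that $\Fc$
is empty. Then $\Gc$ is the HN flag of the ambient bundle $E$.

Put $Q=E/S$, so that $\gamma=\mu_{\min}(S)-\mu_{\max}(Q)$. By (b), the groups
$\Ext^1(Q,S)$, $\Hom(S,Q(D))$ and $\Ext^1(Q,S(D))$ vanish. Hence $E\simeq S\oplus Q$,
every $\theta:E\to E(D)$ has the form
$\left(\begin{smallmatrix}\theta'&u\\0&\theta''\end{smallmatrix}\right)$, and the number
of $u\in\Hom(Q,S(D))$ is $\Delta(\{S\})$. It follows that
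$$K_\emptyset-K_{\{S\}}=\sum_{\theta',\theta''\text{ nilpotent}}\ \sum_u
\big(w(E,\theta)-w(S,\theta')\,w(Q,\theta'')\big).$$
Each term has norm at most $2$. For fixed $\theta'$ and $\theta''$, it vanishes unless
$u$ is a zero of the polynomial of Lemma \ref{lem:ind}. By Lemmas \ref{lem:zeros} and
\ref{lem:hom}, the sum has norm
$\ll q^{-\gamma}|\Hom(E,E(D))|\ll q^{-\gamma}\Delta(\Gc)$.
\end{proof}

\paragr{Counting polygons.} ---
The \emph{polygon} of a flag in a bundle of rank $n$ and degree $e$ consists of the
ranks of its steps, called \emph{vertices}, and of the function $h$ on $[0,n]$ defined
as follows. It vanishes at $0$ and $n$, takes the value $\deg S-ie/n$ at the rank $i$ of
a step $S$, and is affine in between. For an integer $0<i<n$, put
$\nabla h(i)=2h(i)-h(i-1)-h(i+1)$. This is the drop if $i$ is a vertex, and $0$
otherwise. Note also that $\nabla p_T(i)=T_i-T_{i+1}$.

A vertex $i$ is high if $h(i)>p_T(i)$. Call a polygon \emph{admissible} if it has a high
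vertex and all its vertices with drop $\leq0$ are high. For such a polygon, let
$\gamma(h)$ be the maximum of $0$ and of the drops at the high vertices.

\begin{lemma}\label{lem:polygons}
We have $\displaystyle\sum_{h\text{ admissible}}q^{-\gamma(h)}\ll(1+\|T\|)^{n-1}q^{-m(T)}$.
\end{lemma}

\begin{proof}
Let $h$ be admissible. We first show that $\gamma(h)\geq m(T)$. We may assume that
$m(T)>0$. On $\{0,\dots,n\}$, the function $h-p_T$ has a positive maximum, reached at
some $0<i<n$. There $\nabla h(i)\geq\nabla p_T(i)\geq m(T)$. So $i$ is a high vertex with
drop at least $m(T)$.

Next we bound $h$ in terms of $\gamma(h)$. Let $b=\max_i|p_T(i)|$. The minimum of $h$ is
reached at an endpoint or at a vertex with drop $\leq0$, and such a vertex is high. Hence
$h\geq-b$. At a vertex $i$ that is not high we have $h(i)\leq b$, and so
$\nabla h(i)\leq4b$. Thus $\nabla h\leq M:=\max(\gamma(h),4b)$ everywhere. The sequence
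$h(i)-Mi(n-i)/2$ is then convex and vanishes at $0$ and $n$. Therefore
$-b\leq h\leq n^2M$.

The degrees of the steps are integers, so the number of admissible polygons with
$\gamma(h)\leq x$ is $\ll(1+x+b)^{n-1}$. The sum to be estimated is thus
$$\ll\sum_{j\geq0}(2+m(T)+j+b)^{n-1}q^{-m(T)-j}.$$
Since $b$ and $m(T)$ are $\ll\|T\|$, the lemma follows.
\end{proof}

\paragr{Proof of Theorem \ref{thm:asymp}.}\label{S:proof} ---
In this paragraph $\Gc$ always denotes a flag with semistable graded pieces. For each
polygon $h$, formula \eqref{eq:int} and Siegel's formula give the uniform bound
\begin{equation}\label{eq:onepolygon}
\int_E\ \sum_{\Gc\text{ with polygon }h}\Delta(\Gc)\ll1.
\end{equation}

Group the terms of \eqref{eq:KT} according to the refinement $\Gc$ of $\Fc$. By
\eqref{eq:refine}, the group attached to $\Gc$ is the sum of $(-1)^{|\Fc|}K_\Fc$ over the
$\Fc$ such that
$$\{\text{steps of $\Gc$ with drop}\leq0\}\subset\Fc\subset\{\text{high steps of }\Gc\}.$$
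If $\Gc$ has no high step, this forces $\Fc=\emptyset$, and $\Gc$ must be the HN flag of
$E$. These groups contribute exactly $\epsilon^T(E)N(E)$.

Any other nonempty group has an admissible polygon $h$ and at most $2^{n-1}$ terms. We
claim that its norm is $\ll q^{-\gamma(h)}\Delta(\Gc)$. If $\gamma(h)=0$, this is the
first bound of Lemma \ref{lem:pair}. If $\gamma(h)>0$, choose a high step $S$ of $\Gc$
with drop $\gamma(h)$. The terms then fall into pairs $\Fc$, $\Fc\cup\{S\}$ with opposite
signs, and the second bound of Lemma \ref{lem:pair} applies.

With \eqref{eq:onepolygon}, we obtain
$$\int_E\|K^T(E)-\epsilon^T(E)N(E)\|\ll\sum_{h\text{ admissible}}q^{-\gamma(h)},$$
and Lemma \ref{lem:polygons} gives the stated estimate. Finally, if $\epsilon^T(E)=1$, the
HN polygon of $E$ satisfies $0\leq h(i)\leq p_T(i)$ at each vertex. This leaves finitely
many polygons. So $\|\epsilon^TN\|$ is integrable by Lemma \ref{lem:hom} and
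\eqref{eq:onepolygon}, and therefore so is $\|K^T\|$.\qed

\paragr{Proof of Corollary \ref{cor:qp}.}\label{S:qp} ---
For $T\in\ZZ^n$, let $I_n(T)$ be the integral of $K^T$ over the bundles of rank $n$ and
degree $T_1+\dots+T_n$. In this degree, a subbundle of rank $i$ is high when its degree
exceeds $T_1+\dots+T_i$. We show by induction on $n$ that $I_n$ is quasi-polynomial.

Let $v_0=(1,\dots,1)$. Twisting by a line bundle of degree $1$ gives
$I_n(T+v_0)=I_n(T)$. For $0<i<n$, let $v_i$ have entries $-1$ and $1$ in positions $i$
and $i+1$, and $0$ elsewhere. Replacing $T$ by $T+v_i$ creates as new high subbundles
exactly the $S$ of rank $i$ and degree $T_1+\dots+T_i$. Summing over these $S$ and using
\eqref{eq:mult}, we get
$$K^{T+v_i}(E)-K^T(E)=-\sum_S\Delta(\{S\})\,K^{(T_1,\dots,T_i)}(S)\,
K^{(T_{i+1},\dots,T_n)}(E/S).$$
By \eqref{eq:int} and Theorem \ref{thm:asymp},
$$I_n(T+v_i)-I_n(T)=-q^{\ell i(n-i)}I_i(T_1,\dots,T_i)\,I_{n-i}(T_{i+1},\dots,T_n).$$
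So the finite differences of $I_n$ along the independent vectors $v_0,\dots,v_{n-1}$ are
quasi-polynomial. For a suitable $M\geq1$, the $M$-th difference of $I_n$ along each
$Mv_i$ therefore vanishes. Hence $I_n$ is polynomial on each coset of the lattice spanned
by the $Mv_i$.

For a fixed degree $e$, we have $\int_EK^T(E)=I_n(T')$, where $T'\in\ZZ^n$ has partial
sums $\lfloor p_T(i)+ie/n\rfloor$. On each coset of $n\ZZ^n$, the vector $T'$ is an affine
function of $T$. This proves the corollary.\qed

\section{The integral of an orbit that is regular by blocks}\label{sec:final}

\paragr{Expansion by degree sequences.} ---
Let $n=rd$, and let $\of$ have type $(r^d)$. Take $T=0$ and the degree weight of
\S\ref{S:weights}. For $E$ of rank $n$ and degree $e$, write
$$K^0(E)=\sum_{\ee\in\ZZ^r_e}K_\ee(E)\,\langle\ee\rangle.$$
By \eqref{eq:rect} and \eqref{eq:dict}, we have $K_{D,0,\of}(g)=\sum_\ee K_\ee(E)$. For
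this weight, Theorem \ref{thm:asymp} says that $\int_E\sum_\ee|K_\ee(E)|<\infty$. Hence
\begin{equation}\label{eq:fubini}
J_\of^{0,e}=\sum_{\ee\in\ZZ^r_e}\int_EK_\ee(E),
\end{equation}
and this series converges absolutely.

\begin{proposition}\label{prop:coefficient}
For every $\ee\in\ZZ^r_e$, we have $\int_EK_\ee(E)=\kappa_r\,\rho\,\Gamma(\ee)$.
\end{proposition}

\begin{proof}
A subset $I\subset\{1,\dots,r-1\}$ cuts $\ee$ into consecutive blocks
$\bb_1,\dots,\bb_s$ of lengths $r_1,\dots,r_s$, where $s=|I|+1$. A flag contributing to
this factorization of $\langle\ee\rangle$ has, for each $j\in I$, a step of rank $jd$ and
degree $e_1+\dots+e_j$. This step is high if and only if $h_j>0$. Therefore
$$K_\ee(E)=\sum_I(-1)^{|I|}\prod_{j\in I}[h_j>0]\ \sum_\Fc\Delta(\Fc)\,
N_{\bb_1}(E_1)\cdots N_{\bb_s}(E_s),$$
where $\Fc$ runs over all the flags with $\rk E_i=r_id$. We have
$q^{\ell d^2\sum_{i<j}r_ir_j}\kappa_{r_1}\cdots\kappa_{r_s}=\kappa_r$. So, by
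\eqref{eq:int} and Proposition \ref{prop:mass}, the integral of the sum over $\Fc$ is
$\kappa_r\,\rho^{|I|+1}\prod_{j\notin I}a(k_j)$, with $j$ ranging in $\{1,\dots,r-1\}$. It
follows that
$$\int_EK_\ee(E)=\kappa_r\,\rho\sum_I\prod_{j\in I}\big(-\rho\,[h_j>0]\big)
\prod_{j\notin I}a(k_j)=\kappa_r\,\rho\,\Gamma(\ee),$$
as claimed.
\end{proof}

\paragr{Proof of Theorem \ref{thm:B}.} ---
Assertion 1 is part of Proposition \ref{prop:residue}. By \eqref{eq:fubini} and
Proposition \ref{prop:coefficient}, the series $\sum_\ee\Gamma(\ee)$ converges absolutely
and $J_\of^{0,e}=\kappa_r\rho\sum_\ee\Gamma(\ee)$. When $e$ is prime to $r$, Proposition
\ref{prop:cycle} evaluates this sum, and we obtain
$$J_\of^{0,e}=q^{n(n-d)\deg(D)/2}\,q^{nd(g_C-1)}\,
Z_C^*(q^{-1})Z_C(q^{-2})\cdots Z_C(q^{-d})\,\Psi^e(1).$$
This is assertion 2.\qed

\end{document}
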